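\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Panted cobordism via monodromy]{Panted cobordism of cusped hyperbolic $3$-manifolds via monodromy}
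\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun proved that the $(R,\epsilon)$-panted cobordism group of an oriented cusped hyperbolic $3$-manifold $M$, taken with logarithmic height bounds, is $H_1(\SO(M);\Z)$. We give a short proof, in which the inverse isomorphism is the monodromy of a covering space. The only dynamical input is mixing of the frame flow, and the proof allows heights up to $R-C$ for a constant $C$. An example shows that the height bound cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Kahn and Markovic introduced good curves and good pants in their proof of the surface subgroup theorem \cite{KM1}. For the Ehrenpreis conjecture \cite{KM2}, they showed that the good curves on a closed surface, modulo boundaries of good pants, recover its rational first homology. Liu and Markovic \cite{LM} found the integral statement for a closed oriented hyperbolic $3$-manifold $M$: the resulting \emph{panted cobordism group} is the first homology of the frame bundle $\SO(M)$. After Kahn and Wright \cite{KW1} had brought good pants to cusped manifolds, Sun proved the theorem below, which has since been applied in \cite{Sun2,LRS}. Here $\Omega^{h,h'}_{R,\epsilon}(M)$ is formed from good curves that go at most $h$ deep into the cusps, with relations given by good pants that go at most $h'$ deep, and $\Omega^{h}_{R,\epsilon}(M)=\Omega^{h,\infty}_{R,\epsilon}(M)$.

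\begin{theorem}[{\cite[Theorem 1.1]{Sun1}}]\label{sun}
Let $M$ be an oriented cusped hyperbolic $3$-manifold, and let $\alpha\geq4$, $\beta\geq\alpha+3$ and $\epsilon\in(0,10^{-2})$. There is $R_0>0$ such that for all $R>R_0$,
$$\Omega^{\alpha\ln R,\beta\ln R}_{R,\epsilon}(M)\cong\Omega^{\alpha\ln R}_{R,\epsilon}(M)\cong H_1(\SO(M);\Z).$$
\end{theorem}

The purpose of this paper is to give a simpler proof. It yields a wider range of heights, and it covers closed manifolds too.

\begin{theorem}\label{main}
Let $M$ be an oriented hyperbolic $3$-manifold of finite volume and let $\epsilon\in(0,10^{-2})$. There is $C=C(M,\epsilon)$ such that the canonical homomorphism
$$\Phi:\Omega^{h,h'}_{R,\epsilon}(M)\to H_1(\SO(M);\Z)$$
is an isomorphism whenever $C\leq h\leq R-C$ and $h+C\leq h'\leq\infty$.
\end{theorem}

This gives Theorem \ref{sun} as soon as $3\ln R\geq C$ and $\alpha\ln R\leq R-C$. The threshold in \cite{Sun1} is written $R_0(M,\epsilon)$, but it too is chosen after $\alpha$: the standing assumptions of Section 6 there require $R>10^4(\alpha+10^3)\ln R$. Some condition relating $R$ to $\alpha$ is necessary. Indeed, Proposition \ref{example} shows that the theorem can fail without a height bound, which answers \cite[Question 1.2]{Sun1} negatively.

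The proofs in \cite{KM2,LM,Sun1}, like the recent effective version for surfaces \cite{Luo}, assign an explicit multicurve to suitable elements of a fundamental group and then verify the group relations by building panted surfaces. In \cite{Sun1} this takes rotation and antirotation of tripods, a triangular generating set, several inductions that lower heights and lengths, and a connection principle based on the effective counting in \cite{KW2}. None of these is needed here.

Our argument runs as follows. Fix a frame $x_0$. A segment of length about $R$ from $x_0$ to a frame $y$, followed by one from $y$ back to $x_0$, is a good curve. One pair of pants shows that its cobordism class is a function of the first segment plus a function of the second. This decomposition is unique up to a constant, so the decompositions form a covering space as $y$ varies. Its monodromy is a homomorphism $\Psi$ on $\pi_1(\SO(M))$, and there are no relations to verify. Since the segments can be deformed into one another, $\Psi$ computes the class of each good curve through $x_0$, up to one common constant. A general good curve is a difference of two such curves, so the constant cancels.

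The pair of pants just mentioned comes from the splitting and swapping constructions of \cite[Section 4.4]{LM}, which go back to the geometric square lemma of \cite{KM2}. We need only the easiest case of swapping, in which all segments have the same length. The map $\Phi$ is that of \cite{LM}. The covering space argument is in the spirit of Macbeath's theorem on groups acting on simply connected spaces \cite{Mac}.

In Section \ref{pants} we recall the definitions and describe good pants by traces. Section \ref{geometry} contains some elementary hyperbolic geometry, and Section \ref{connection} derives a connection principle from mixing. Section \ref{construction} treats splitting and swapping. In Section \ref{cobordism} we construct $\Psi$ and prove Theorem \ref{main}. The example is in Section \ref{noheight}, which is not used elsewhere.

\section{Preliminaries on good pants}\label{pants}

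\subsection{Good curves, good pants and heights}

Fix disjoint horoball neighborhoods of the cusps of $M$. The \emph{height} $\hgt$ of a point is its distance from the complement of these neighborhoods. This function is $1$-Lipschitz, and we pull it back to $\HH$ and to $\SO(M)$. The height of a geodesic arc or closed geodesic is the largest height of its points.

A \emph{good curve} is an oriented closed geodesic of complex length $2\lambda$ with $|\lambda-R|<\epsilon$. Consider a homotopy class of oriented pairs of pants in $M$ with geodesic cuffs. The \emph{half length} of a cuff is the complex distance along it between the two seams (common perpendiculars to the other cuffs), both directed away from it. The pants are \emph{good} if all three half lengths differ from $R$ by less than $\epsilon$. The height of the pants is the largest height of a cuff.

\begin{definition}\label{group}
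For $h\leq h'\leq\infty$, let $A$ be the abelian group generated by the good curves of height at most $h'$, with the relations $\gamma+\bar\gamma=0$, and $\partial\Pi=0$ for all good pants $\Pi$ of height at most $h'$. Then $\Omega^{h,h'}_{R,\epsilon}(M)$ is the subgroup of $A$ generated by the good curves of height at most $h$.
\end{definition}

This is the cokernel defined in \cite[Section 2.3]{Sun1}. Remark \ref{same} checks that it agrees with the definition by panted surfaces in \cite[Section 6.1]{Sun1}.

\subsection{Traces and the homomorphism $\Phi$}

Let $G=\SL_2(\CC)$ act on the upper half-space $\HH=\CC\times(0,\infty)$, and let $\Gamma<G$ be the full preimage of the deck group of $M$, so that $-1\in\Gamma$. We arrange that $o=(0,1)$ has height $0$. An upward frame at $o$ identifies $\SO(M)$ with $X=\Gamma\backslash G$. Let $x_0\in X$ be the identity coset. Since $G$ is simply connected, $H_1(\SO(M);\Z)=\Gamma^{\mathrm{ab}}$. For $t,z\in\CC$ put
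$$a_t=\diag(e^{t/2},e^{-t/2}),\qquad n^+_z=\mat10z1,\qquad n^-_z=\mat1z01.$$
For real $t$, the map $x\mapsto xa_t$ is the frame flow on $X$.

Call $g\in\Gamma$ \emph{good} if $\tr g=-2\cosh\lambda$ with $|\lambda-R|<\epsilon$. Note the minus sign. Sending $g$ to its closed geodesic $\gamma_g$ is a bijection from conjugacy classes of good elements to good curves. The next lemma is a case of the classical description of pants by half-turns (see \cite{Fen}). We include a proof because the sign matters.

\begin{lemma}\label{trace}
Suppose that $R$ exceeds a universal constant, and let $g_1,g_2,g_3$ be good elements with $g_1g_2g_3=\pm1$. The pants determined by this triple are good if and only if $g_1g_2g_3=1$.
\end{lemma}

\begin{proof}
Write $\tr g_j=-2\cosh\lambda_j$, with indices modulo $3$. Let $\ell_j$ be the axis of $g_j$, and let $s_j$ be the common perpendicular line, oriented from $\ell_j$ to $\ell_{j+1}$. The $j$-th half length is the complex length of the translation $\tau_j$ along $\ell_j$ that carries $s_j$ to the reversed line $\bar s_{j-1}$.

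Suppose that the pants are good. Then the half lengths are the $\lambda_j$, so $\tau_j^2=-g_j$ in $G$. For an oriented line $s$ put $J(s)=fa_{\pi i}f^{-1}$, where $f\in G$ carries the line from $0$ to $\infty$ onto $s$. This is a lift of the half-turn about $s$, and $J(\bar s)=-J(s)$. Conjugation by $J(s_j)$ inverts $\tau_j$, so
$$-J(s_{j-1})=\tau_jJ(s_j)\tau_j^{-1}=\tau_j^2J(s_j).$$
Thus $g_j=J(s_{j-1})J(s_j)^{-1}$, and $g_1g_2g_3=1$.

Conversely, suppose that $g_1g_2g_3=1$. Conjugate in $G$ so that $g_1=-a_{2\lambda_1}$, and write $g_2=\mat abcd$. Then
$$a+d=-2\cosh\lambda_2,\qquad e^{\lambda_1}a+e^{-\lambda_1}d=2\cosh\lambda_3.$$
Hence $a\sim e^{\lambda_3-\lambda_1}$ and $d\sim-e^{\lambda_2}$, where $\sim$ means that the ratio tends to $1$ uniformly as $R\to\infty$. After a diagonal conjugation, $-b=c\sim e^{(\lambda_2+\lambda_3-\lambda_1)/2}$. The endpoints of $\ell_2$ and of $a_{-\lambda_1}\ell_3$ then solve, respectively,
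$$z+\frac1z=\frac{a-d}{c}\sim e^{(\lambda_1+\lambda_2-\lambda_3)/2},\qquad
z+\frac1z=\frac{e^{\lambda_1}a-e^{-\lambda_1}d}{c}\sim e^{(\lambda_1+\lambda_3-\lambda_2)/2}.$$
So each of these two lines has endpoints $z,1/z$ with positive real part. Such a line is reversed by the half-turn $z\mapsto1/z$. It therefore crosses the line $s$ from $-1$ to $1$ orthogonally, at a point beyond $o=s\cap\ell_1$. Thus $s_1=s$ and $\bar s_3=a_{\lambda_1}s$, and the first half length is $\lambda_1$. By symmetry the others are $\lambda_2$ and $\lambda_3$.
\end{proof}

\begin{remark}
Unlike \cite{Sun1}, the paper \cite{LM} requires pants to be $\pi_1$-injective. This is automatic by ping-pong: $g_2$ pairs the discs $|cz+d|\leq e^{R/2}$ and $|cz-a|\leq e^{-R/2}$, which lie disjointly in the fundamental annulus $|e^{-\lambda_1}|<|z|<|e^{\lambda_1}|$ of $g_1$.
\end{remark}

If $g$ is good and $\hgt(\gamma_g)\leq h'$, let $\cl g\in A$ be the class of $\gamma_g$. One direction of Lemma \ref{trace} gives
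\begin{equation}\label{relation}
\cl{g_1g_2^{-1}}=\cl{g_1}-\cl{g_2}\quad\text{whenever all three terms are defined.}
\end{equation}
The other shows that there is a homomorphism
$$\Phi:A\to\Gamma^{\mathrm{ab}},\qquad\Phi\cl g=[g].$$
This is the canonical lift of \cite{LM,Sun1}: carrying a frame around the curve gives $a_{2\lambda}$, and the extra full turn in their definition gives the factor $-1$.

\section{Preliminaries on hyperbolic geometry}\label{geometry}

A \emph{segment} $p:x\to y$ between frames $x,y\in X$ is a matrix $p\in G$ with $xp=y$. Segments are composed and reversed by multiplying and inverting matrices. If $x=\Gamma f$, the \emph{carrier} of $p$ is the projection to $M$ of the geodesic arc $[fo,fpo]$, and $\hgt(p)$ is its height. The carrier has length $2\ln\|p\|$, where $\|\cdot\|$ is the operator norm. An element of $G$ with no specified initial frame is regarded as a segment starting at $x_0$. In particular, $\Gamma$ is the set of segments $x_0\to x_0$.

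For composable segments $p,q$ and for good $g\in\Gamma$, we have
\begin{equation}\label{heights}
\hgt(pq)\leq\max\{\hgt(p),\hgt(q)\}+1,\qquad\hgt(\gamma_g)\leq\hgt(g)+4.
\end{equation}
The first inequality holds because triangles are $1$-thin. For the second, let $o'$ be the projection of $o$ to the axis of $g$. A point of $[o',go']$ at distance more than $2$ from both ends is at distance more than $2$ from $[o,o']$ and $[go,go']$. Quadrilaterals are $2$-thin, so it is within $2$ of $[o,go]$.

To describe segments that nearly follow the frame flow, put
$$N(t,\eta)=\{p\in G:\|p-a_t\|<\eta\|a_t\|\}$$
for $t\in\CC$ and small $\eta>0$. Inversion in $G$ is the restriction of a linear isometry, so $N(t,\eta)^{-1}=N(-t,\eta)$. Until Section \ref{noheight}, the constants in $O(\cdot)$ are universal. If $\re s,\re t\geq0$, then $\|a_{s+t}\|=\|a_s\|\|a_t\|$, and hence
\begin{equation}\label{product}
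N(s,\eta)N(t,\eta)\subset N(s+t,3\eta).
\end{equation}
If $\re t\geq0$, then each $p=(p_{ij})\in N(t,\eta)$ can be written as
\begin{equation}\label{gauss}
p=n^+_za_{t+\tau}(n^-_w)^{-1}\quad\text{with }z,w,\tau=O(\eta),
\end{equation}
by taking $e^{(t+\tau)/2}=p_{11}$, $z=p_{21}/p_{11}$ and $w=-p_{12}/p_{11}$.

The following lemma will let us deform segments without going high into the cusps. Steering geodesics past horoballs one scale at a time is a familiar idea; see for instance \cite{PP}. Let $\sigma^\pm_z$ be the geodesic arc from $n^\pm_zo$ to $n^\pm_za_{\pm R}o$.

\begin{lemma}\label{connected}
Let $\Delta\subset\CC$ be an open round disc, let $b>0$, and fix a sign. Then $\{z\in\Delta:\hgt(\sigma^\pm_z)<b\}$ lies in one component of $\{z\in\Delta:\hgt(\sigma^\pm_z)<b+2\}$.
\end{lemma}

\begin{proof}
The cusps lift to a locally finite family of disjoint open horoballs $B$, none containing $o$, and we use nothing else about them. The half-turn $z\mapsto1/z$ fixes $o$ and exchanges $\sigma^+_z$ with $\sigma^-_z$, so it suffices to treat $\sigma^-_z=\{z\}\times[e^{-R},1]$. Let $z_0,z_1$ lie in the first set.

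Write $B(b)=B\cap\{\hgt\geq b\}$. Only finitely many $B(b+2)$ meet $\overline\Delta\times[e^{-R},1]$, and none of these is centered at $\infty$. Suppose that such a $B$ has center $\xi$ and Euclidean diameter $d$. The points $z\in\CC$ for which $\sigma^-_z$ meets $B(b+2)$ form a closed disc $D$ about $\xi$, of radius $r\leq e^{-2}d/2\leq d/6$. We must join $z_0$ to $z_1$ in $\Delta$ while avoiding these discs.

Let $2D$ be the concentric disc of radius $2r$. A horoball of diameter $d_1$ meets the level $s$ in a disc of radius $\sqrt{s(d_1-s)}$, and this radius at least doubles when $d_1$ is multiplied by $e^2$. So $\sigma^-_z$ meets $B(b)$ for all $z\in2D$, and therefore $z_0,z_1\notin2D$. For two different discs, disjointness of the horoballs gives
$$|\xi-\xi'|^2\geq dd'\geq36rr'.$$

We claim that if some of the discs have connected union, and $D$ is a largest one, then this union lies in $2D$. Remove $D$. By induction, each component of the union of the remaining discs lies in some $2D'$ with $r'\leq r$, and it meets $D$. So $|\xi-\xi'|\leq3r$, which forces $4r'\leq r$. Hence $2D'\subset2D$, proving the claim.

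Each $\Delta\setminus2D$ is connected, so no single component of the union of all the discs separates $z_0$ from $z_1$ in $\Delta$. Since $H_1(\Delta)=0$, the Mayer--Vietoris sequence shows that if two disjoint closed sets do not separate $z_0$ from $z_1$, then neither does their union. Applying this finitely many times proves the lemma.
\end{proof}

\section{A connection principle from mixing}\label{connection}

We use the fact that the frame flow on $X$ is mixing \cite{HM}, in the following form: for nonempty open sets $V,V'\subset X$, we have $Va_t\cap V'\neq\emptyset$ for all large real $t$. Heights are controlled by applying it only for a bounded time, and spending the remaining time on a fixed closed geodesic.

\begin{lemma}\label{connect}
For small $\eta>0$ there is $C_0=C_0(M,\eta)$ with the following property. If $x,y\in X$ and $t\in\CC$ satisfy $\re t\geq\hgt(x)+\hgt(y)+C_0$, then there is a segment $p:x\to y$ with
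$$p\in N(t,\eta),\qquad\hgt(p)\leq\max\{\hgt(x),\hgt(y)\}+C_0.$$
\end{lemma}

\begin{proof}
It suffices to find such a segment in $N(t,O(\eta))$.

{\bf Step I.} We first leave the cusps. If $x$ lies in a cusp, rotate it by an angle at most $\eta$, so that its direction makes an angle at least $\eta$ with the upward vertical (as in \cite{KW1,Sun1}). Then flow until the height is $0$. The geodesic rises by at most $\ln(1/\sin\eta)$ before it descends. Along a rising or descending arc of length $s$, the height changes by at least $\ln\cosh s\geq s-\ln2$. So, with $C_1=2\ln(2/\sin\eta)$, we obtain a segment $x\to x'$ in $N(s_x,\eta)$, where $\hgt(x')=0$, and both $s_x\geq0$ and the height of the segment are at most $\hgt(x)+C_1$. If $\hgt(x)=0$, take the identity segment. Reversing time, we get a segment $y'\to y$ in $N(s_y,\eta)$ with the corresponding properties.

{\bf Step II.} Fix a closed geodesic and a frame $x_1$ tangent to it. Let $K\subset X$ be the compact set of frames that have height $0$ or are based on this geodesic. Cover $K$ by finitely many open sets $V_i=v_iN(0,\eta)$ with $v_i\in X$. By mixing there is $T>0$ such that $V_ia_T\cap V_j\neq\emptyset$ for all $i,j$. By \eqref{product}, any two frames in $K$ are then joined by a segment in $N(T,O(\eta))$. Its length, and hence its height, is bounded in terms of $M$ and $\eta$.

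{\bf Step III.} Put $s=t-s_x-s_y-2T$. If $C_0\geq2C_1+2T$, then $\re s\geq0$. Compose the five segments
$$x\longrightarrow x'\longrightarrow x_1\xrightarrow{\ a_s\ }x_1a_s\longrightarrow y'\longrightarrow y,$$
where the second and fourth come from Step II. By \eqref{heights} and \eqref{product}, the result is as required once $C_0$ is large enough.
\end{proof}

\section{Splitting and swapping}\label{construction}

We now fix the constants. Let $\delta$ be a small universal multiple of $\epsilon$, so that each term $O(\delta)$ below is less than $\epsilon$ and each term $O(\delta^2)$ is less than $\delta/2$. Take $C_0$ from Lemma \ref{connect} with $\eta=\delta^2$, and enlarge it so that $e^{-C_0}<\delta^2$ and Lemma \ref{trace} holds for $R\geq C_0$. Put $C=3C_0+12$, let $R,h,h'$ be as in Theorem \ref{main}, and put $H=h+C_0+6$. Then
$$H\leq R-2C_0,\qquad H+C_0+6\leq h'.$$
If $g\in\Gamma$ and $-g\in N(2R,O(\delta))$, then $\tr g=-e^R(1+O(\delta))$, so $g$ is good. If also $\hgt(g)\leq H+C_0+2$, then $\cl g$ is defined, by \eqref{heights}.

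All our pants come from the next lemma. Geometrically, $m'm$ is the third edge of a theta graph. It is attached at right angles to two opposite points of a good curve, and it passes through $x_0$.

\begin{lemma}\label{edge}
Let $x,y\in X$ with $\hgt(x)=0$ and $\hgt(y)\leq H$, and let $|\lambda-R|<\epsilon$. There are segments $m:x_0\to x$ and $m':y\to x_0$ of height at most $\hgt(y)+C_0$ such that, for $\eta\in\{\delta,\delta^2\}$,
$$-mpm'\in N(2R,O(\eta))\quad\text{whenever }p\in N(\lambda,\eta)\text{ or }-p\in N(-\lambda,\eta).$$
\end{lemma}

\begin{proof}
Let $k=\frac1{\sqrt2}\mat1{-1}11\in\SU(2)$, a quarter turn. Put $t_1=C_0$ and $t_2=2R-\lambda+\ln4-C_0$, so that $\re t_2\geq H+C_0$. Lemma \ref{connect} gives segments $m_1:x_0\to xk^{-1}$ and $m_2:yk\to x_0$ of the required height, with $m_j\in N(t_j,\delta^2)$. Set $m=-m_1k$ and $m'=km_2$. These have the same carriers as $m_1$ and $m_2$.

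Let $E_+=\diag(1,0)$ and $E_-=\diag(0,-1)$. Then $m_j=e^{t_j/2}(E_++O(\eta))$ and $p=e^{\lambda/2}(E_\pm+O(\eta))$. For both signs $E_+kE_\pm kE_+=\frac12E_+$, so
\[-mpm'=m_1kpkm_2=2e^R\big(\tfrac12E_++O(\eta)\big)=a_{2R}+O(\eta)e^R.\qedhere\]
\end{proof}

Let $\Delta=\{z\in\CC:|z|<\delta/2\}$, and let $S$ be the set of $g\in\Gamma$ with $\hgt(g)\leq H-4$ that have the form
\begin{equation}\label{based}
g=-n^+_za_{2R+\tau}(n^-_w)^{-1},\qquad z,w,\tau\in\Delta.
\end{equation}
These elements are good, and their curves pass very close to $x_0$.

\begin{lemma}[Splitting]\label{split}
Every good curve $\gamma$ of height at most $h$ is represented by a good element $g_1g_2^{-1}$ with $g_1,g_2\in S$.
\end{lemma}

\begin{proof}
A horoball contains no complete geodesic, so there is a frame $x$ of height $0$ pointing along $\gamma$. Let $2\lambda$ be the complex length of $\gamma$, and put $y=xa_\lambda$. Then $a_\lambda$ and $-a_{-\lambda}$ are segments $x\to y$, carried by the two halves of $\gamma$. Take $m,m'$ from Lemma \ref{edge}, and set $g_1=ma_\lambda m'$ and $g_2=-ma_{-\lambda}m'$. These elements of $\Gamma$ have height at most $h+C_0+2=H-4$, and $-g_j\in N(2R,O(\delta^2))$. By \eqref{gauss} they lie in $S$. Since $x=\Gamma m$, the good element $g_1g_2^{-1}=-ma_{2\lambda}m^{-1}$ represents $\gamma$.
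\end{proof}

Let $Y=\{y\in X:\hgt(y)<H\}$, and let $W\subset G$ be its preimage. Define two disjoint open sets of segments starting at $x_0$ by
$$U_\pm=\{p\in W:\pm p\in N(\pm R,\delta),\ \hgt(p)<H+C_0\}.$$
For $y\in Y$, let $U_\pm(y)$ consist of the segments in $U_\pm$ that end at $y$. Both sets are nonempty: apply Lemma \ref{connect} from $x_0$ to $y$ for $U_+(y)$, and take minus the inverse of a segment from $y$ to $x_0$ for $U_-(y)$. If $p\in U_+(y)$ and $q\in U_-(y)$, then $pq^{-1}\in\Gamma$ and $-pq^{-1}\in N(2R,3\delta)$. So $pq^{-1}$ is good, and $\cl{pq^{-1}}$ is defined.

\begin{lemma}[Swapping]\label{swap}
For each $y\in Y$ there is a function $u:U_+(y)\cup U_-(y)\to A$ such that
\begin{equation}\label{potential}
\cl{pq^{-1}}=u(p)-u(q)\quad\text{for all }p\in U_+(y),\ q\in U_-(y).
\end{equation}
It is unique up to adding a constant in $A$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{edge} with $x=x_0$ and $\lambda=R$, so that $m\in\Gamma$. For $p$ in either set, $mpm'$ is good and has height at most $H+C_0+2$. Put $u(p)=\cl{mpm'}$. Since $(mpm')(mqm')^{-1}=m(pq^{-1})m^{-1}$, equation \eqref{potential} follows from \eqref{relation}. Uniqueness holds because both sets are nonempty.
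\end{proof}

\section{The panted cobordism group}\label{cobordism}

\subsection{The homomorphism $\Psi$}

\begin{proposition}\label{monodromy}
There are a homomorphism $\Psi:\Gamma\to A$ and a locally constant function $F:U_+\cup U_-\to A$ such that
$$\cl g=\Psi(g)+F(p)-F(q)$$
whenever $g\in\Gamma$, $p\in U_+$, $q\in U_-$ and $p=gq$.
\end{proposition}

\begin{proof}
Let $P_y$ be the set of solutions $u$ of \eqref{potential}, and let $P=\bigsqcup_{y\in Y}P_y$. By Lemma \ref{swap}, $A$ acts simply transitively on each $P_y$.

We make $P\to Y$ a covering space. If $p\in U_\pm(y)$, then $pv\in U_\pm(yv)$ for all $v\in G$ near $1$, and $u\mapsto u(pv)$ is a bijection $P_{yv}\to A$. Take these bijections as local trivializations, with $A$ discrete. For $p\in U_+(y)$ and $q\in U_-(y)$, the two trivializations differ near $y$ by
$$u(pv)-u(qv)=\cl{pv(qv)^{-1}}=\cl{pq^{-1}},$$
which does not depend on $v$. Two trivializations of the same sign can be compared through one of the opposite sign. So all transition functions are locally constant, and $P\to Y$ is a covering.

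The set $\{\hgt<H\}\subset\HH$ is contractible, since both it and $\HH$ deformation retract to $\{\hgt=0\}$. The space $W$ is an $\SU(2)$-bundle over it, so $W$ is connected and simply connected. Hence the projection $W\to Y$ lifts to a continuous map $W\to P$, which we write as $f\mapsto u_f$.

For $g\in\Gamma$, the solutions $u_f$ and $u_{gf}$ lie in the same fiber. Their difference $\Psi(g)=u_f-u_{gf}\in A$ is locally constant in $f$, and so is independent of $f$. It follows that $\Psi$ is a homomorphism. Put $F(p)=u_p(p)$. This function is locally constant, since it is the lift read in a local trivialization. If $p=gq$ as in the statement, then
\[\cl g=u_q(p)-u_q(q)=\Psi(g)+u_p(p)-u_q(q).\qedhere\]
\end{proof}

\subsection{Verifications}

\begin{lemma}\label{constant}
The difference $\cl g-\Psi(g)$ is the same for all $g\in S$.
\end{lemma}

\begin{proof}
Let $Z_\pm=\{z\in\Delta:\hgt(\sigma^\pm_z)<H-1\}$, and put $p_\pm(z,\tau)=\pm n^\pm_za_{\pm(R+\tau)}$. For $z,\tau\in\Delta$ we have $\|n^\pm_za_{\pm\tau}-1\|<\delta$, and the arc $[o,p_\pm(z,\tau)o]$ lies within $\delta$ of $\sigma^\pm_z$. So $p_\pm$ maps $Z_\pm\times\Delta$ continuously into $U_\pm$.

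Write $g\in S$ as in \eqref{based}. The arc $[n^+_zo,gn^-_wo]$ contains $\sigma^+_z$ and $g\sigma^-_w$, and it lies within $\delta$ of $[o,go]$. Hence $\sigma^+_z$ and $\sigma^-_w$ have height less than $H-3$. Since $p_+(z,0)=g\,p_-(w,\tau)$, Proposition \ref{monodromy} gives
$$\cl g-\Psi(g)=F(p_+(z,0))-F(p_-(w,\tau)).$$
As $g$ ranges over $S$, Lemma \ref{connected} with $b=H-3$ shows that $z$ stays in one component of $Z_+$ and $w$ stays in one component of $Z_-$. Since $F$ is locally constant, the right side does not depend on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ be a good curve of height at most $h$, and represent it by $g=g_1g_2^{-1}$ as in Lemma \ref{split}. By \eqref{relation} and Lemma \ref{constant},
$$\cl g=\cl{g_1}-\cl{g_2}=\Psi(g_1)-\Psi(g_2)=\Psi(g).$$
So the induced map $\Psi^{\mathrm{ab}}:\Gamma^{\mathrm{ab}}\to A$ satisfies $\Psi^{\mathrm{ab}}\circ\Phi=\mathrm{id}$ on $\Omega^{h,h'}_{R,\epsilon}(M)$. Thus $\Phi$ is injective on this group.

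For surjectivity, define $W'$ and $U'_\pm$ in the same way as $W$ and $U_\pm$, with $1$ in place of $H$. As before, $\Gamma U'_+=\Gamma U'_-=W'$. Since $W'$ is connected and $U'_+$ is open, $\Gamma$ is generated by the elements $g$ with $gU'_+\cap U'_+\neq\emptyset$. For such a $g$, choose $p\in U'_+$ with $gp\in U'_+$, and choose $q\in U'_-\cap\Gamma p$. Then
$$g=(gpq^{-1})(pq^{-1})^{-1}.$$
Both $gpq^{-1}$ and $pq^{-1}$ are good, and by \eqref{heights} their curves have height at most $C_0+6\leq h$. So $[g]$ lies in $\Phi(\Omega^{h,h'}_{R,\epsilon}(M))$.
\end{proof}

\begin{remark}\label{same}
In \cite[Section 6.1]{Sun1}, two good multicurves $L,L'$ of height at most $h$ are called cobordant if $L\sqcup\bar L'$ is the boundary of a surface glued from good pants of height at most $h'$. This holds exactly when $L=L'$ in $A$, so the cobordism classes form the group of Definition \ref{group}.

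One implication is clear. For the other, suppose that $L=L'$ in $A$. Then some disjoint union of such pants has boundary $L\sqcup\bar L'$, up to adding and deleting pairs $\gamma\sqcup\bar\gamma$. By Lemmas \ref{trace} and \ref{split}, each component of $L\sqcup\bar L'$ is a cuff of good pants $\Pi$ of height at most $h'$. Add $\Pi\sqcup\bar\Pi$ for each component. The boundary now consists of $L\sqcup\bar L'$ together with pairs $\gamma\sqcup\bar\gamma$, and gluing these pairs gives the surface.
\end{remark}

\section{The group with no height bound}\label{noheight}

Let $\Omega_{R,\epsilon}(M)$ be the group with $h=h'=\infty$. For fixed $R$ there are finitely many good curves, so both cobordism groups in Theorem \ref{sun} equal $\Omega_{R,\epsilon}(M)$ when $\alpha$ is large. The following example therefore shows that $R_0$ cannot in general be independent of $\alpha$.

\begin{proposition}\label{example}
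Let $\Gamma$ consist of the matrices in $\SL_2(\Z[i])$ congruent to $\pm1$ modulo $4$, and let $M=\Gamma\backslash\HH$. For $\epsilon\in(0,10^{-2})$ and all large $R$, the group $\Omega_{R,\epsilon}(M)$ surjects onto $H_1(\SO(M);\Z)\oplus\Z$. In particular, it is not isomorphic to $H_1(\SO(M);\Z)$.
\end{proposition}

\begin{proof}
The group $\Gamma/\{\pm1\}$ is a torsion-free lattice, and $\infty$ is a cusp. Let $B$ be its horoball. Write the lower left entry of $g\in\Gamma$ as $4c(g)$, so that $c(g)\in\Z[i]$. Elements fixing $\infty$ have the form $\pm n^-_w$, and conjugation by them preserves $c$. If $g$ is good, then $c(g)\neq0$, and its axis is a semicircle of radius comparable to $e^R/|c(g)|$. When $c(g)=O(e^{R/2})$, the axis meets $B$ in an arc of length $2R-2\ln|c(g)|+O(1)$.

{\bf Step I.} Suppose that $g$ is good, $c(g)=\pm1$, and $c(fgf^{-1})=O(e^{R/2})$ for some $f\in\Gamma$. The axis of $g$ meets $B$ and $f^{-1}B$ in arcs of total length at least $3R-O(1)$, which exceeds the length of $\gamma_g$. So $f^{-1}B=g^nB$ for some $n$, and hence $c(fgf^{-1})=c(g)$.

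We may therefore define $\chi(\gamma)=c(g)$ if $\gamma$ has a good representative $g$ with $c(g)=\pm1$, and $\chi(\gamma)=0$ otherwise. Clearly $\chi(\bar\gamma)=-\chi(\gamma)$.

{\bf Step II.} We show that $\chi$ vanishes on the boundary of any good pants. Represent the pants by good elements with $g_1g_2g_3=1$, and put $c_j=c(g_j)$ and $t_j=\tr g_j$. If $\chi$ is nonzero on some cuff, we may assume that $c_1=1$, after reversing the orientation if necessary. Matrix multiplication gives
\begin{align*}
c(fg)+c(gf)&=c(f)\tr g+c(g)\tr f,\\
c(fg)\,c(gf)&=c(f)^2+c(g)^2+c(f)c(g)\tr(fg).
\end{align*}
It follows that
\begin{equation}\label{markov}
1+c_2^2+c_3^2+t_1c_2c_3+t_2c_3+t_3c_2=0.
\end{equation}
Replacing $(g_2,g_3)$ by $((g_2g_1)^{-1},g_2)$ or by $(g_3,(g_1g_3)^{-1})$ preserves the cuffs. Up to relabeling, it replaces $c_3$ or $c_2$ by the other root of \eqref{markov}. As in the descent for Markov's equation, use these moves to minimize $|c_2|^2+|c_3|^2$. By symmetry, assume that $|c_2|\leq|c_3|$. Then $|c_3|^2\leq|1+c_2^2+t_3c_2|$, so $c_3/c_2=O(e^{R/2})$. Divide \eqref{markov} by $e^Rc_2c_3$ and use $|e^{-R}t_j+1|<0.011$. For large $R$ this gives
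$$|1+1/c_2+1/c_3|<1/25.$$

Since $c_2\in\Z[i]$, it follows that $|c_2|\leq2$. Suppose that $c_2\neq-1$. Then $|1+1/c_2|\geq1/2$, so $|c_3|\leq2$ as well. The Gaussian integer $c_2c_3+c_2+c_3$ has modulus less than $1$, and thus $(c_2+1)(c_3+1)=1$. Hence $1+i$ divides both $c_2$ and $c_3$. It then divides $c(g_2g_3)=-1$, which is absurd. So $c_2=-1$, and $25<|c_3|=O(e^{R/2})$. By Step I, the values of $\chi$ on the three cuffs are $1,-1,0$.

{\bf Step III.} Thus $\chi$ is a homomorphism $\Omega_{R,\epsilon}(M)\to\Z$. It takes the value $1$ on the curve of the good element $\mat{1+16n}{4n}41$, where $n$ is an integer nearest to $-e^R/16$. Curves with $\chi\neq0$ have height at least $R-O(1)$, so $\chi$ vanishes on $\Omega^{C,\infty}_{R,\epsilon}(M)$ for large $R$. By Theorem \ref{main}, $\Phi$ is already surjective on this subgroup. Hence $(\Phi,\chi)$ is surjective. The last assertion follows by comparing ranks.
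\end{proof}

\begin{thebibliography}{KM2}

\bibitem[Fen]{Fen} W. Fenchel, \emph{Elementary geometry in hyperbolic space}, de Gruyter, Berlin, 1989.

\bibitem[HM]{HM} R. Howe and C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem[KM1]{KM1} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem[KM2]{KM2} J. Kahn and V. Markovic, \emph{The good pants homology and the Ehrenpreis conjecture}, Ann. of Math. 182 (2015), 1--72.

\bibitem[KW1]{KW1} J. Kahn and A. Wright, \emph{Nearly Fuchsian surface subgroups of finite covolume Kleinian groups}, Duke Math. J. 170 (2021), 503--573.

\bibitem[KW2]{KW2} J. Kahn and A. Wright, \emph{Counting connections in a locally symmetric space}, preprint.

\bibitem[LRS]{LRS} J.-F. Lafont, Z. Rao and H. Sun, \emph{Surface subgroups with prescribed finite quotients}, arXiv:2611.13458.

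\bibitem[LM]{LM} Y. Liu and V. Markovic, \emph{Homology of curves and surfaces in closed hyperbolic $3$-manifolds}, Duke Math. J. 164 (2015), 2723--2808.

\bibitem[Luo]{Luo} Q. Luo, \emph{The effective Ehrenpreis conjecture}, arXiv:2601.02710.

\bibitem[Mac]{Mac} A. M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. 79 (1964), 473--488.

\bibitem[PP]{PP} J. Parkkonen and F. Paulin, \emph{Prescribing the behaviour of geodesics in negative curvature}, Geom. Topol. 14 (2010), 277--392.

\bibitem[Sun1]{Sun1} H. Sun, \emph{The panted cobordism group of cusped hyperbolic $3$-manifolds}, arXiv:2010.05303.

\bibitem[Sun2]{Sun2} H. Sun, \emph{Virtual domination of $3$-manifolds II}, arXiv:2110.10653.

\end{thebibliography}

\end{document}
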